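\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,allcolors=.]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{cor1}{Corollary 1}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem*{nota}{Notations}
\newtheorem*{exam}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Fh}{\hat{F}}
\newcommand{\Hh}{\hat{H}}
\newcommand{\ih}{\hat{\imath}}
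\DeclareMathOperator{\Sed}{Sed}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}

\title{The Optimal Range of the Tropical Lefschetz Theorem\\ in Singular Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Lefschetz Hyperplane Section Theorem for saturated tropical homology that holds for every integral polytope, every integral polyhedral subdivision and every ring of coefficients. The classical range is lowered by a local defect of the toric variety. This is optimal whenever each face of the polytope has a vertex of the subdivision in its relative interior. We then give a formula for the defect of a simple polytope in terms of matroids. It shows that the classical range holds over $\Z$ for all ample hypersurfaces of a projective toric orbifold if and only if its local groups are generated by those of the orbits of codimension two. We also treat the unsaturated cosheaves, higher codimensions and open toric subvarieties.
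\end{abstract}

\section{Introduction}

The Lefschetz Hyperplane Section Theorem compares the homology of a projective manifold with that of an ample hypersurface. On a singular variety the range of the comparison shrinks by an amount that is controlled by the local topology of the singularities, see H.~Hamm and L\^e~D.~T.~\cite{HL}. This article determines the corresponding amount for the tropical homology of I.~Itenberg, L.~Katzarkov, G.~Mikhalkin and I.~Zharkov~\cite{IKMZ}. The toric variety is here an $n$-dimensional integral polytope $P$, and the hypersurface $X$ is dual to an integral polyhedral subdivision $K$ of $P$, which need not be convex. For every ring $R$ the inclusion induces morphisms:
\[
i_{p,q}\colon H_{p,q}(X;R)\rightarrow H_{p,q}(P;R).
\]
We say that such a family has the \emph{Lefschetz property in degree $m$} if its members are bijective for $p+q<m$ and surjective for $p+q=m$. The classical degree is $n-1$.

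C.~Arnal, A.~Renaudineau and K.~Shaw~\cite{ARS} obtained the classical degree in smooth toric varieties, over $\Z$ for unimodular triangulations and over $\R$ for singular hypersurfaces. E.~Brugall\'e, L.~L\'opez de Medrano and J.~Rau~\cite{BLR} dealt with non-convex unimodular triangulations and with the skeleta of $X$. J.~Chenal~\cite{Che} replaced the cosheaves of $X$ by their saturations, which gives groups $\Hh_{p,q}(X;R)$ and morphisms $\ih_{p,q}$. He proved that these have the Lefschetz property in degree $n-1$ for every $K$, provided that $P$ is simple and that the least common multiple $\delta(P)$ of the exponents of its local groups is invertible in $R$. Recently E.~Pasquereau~\cite{Pas} allowed any polytope with a unimodular triangulation, after removing the singular orbits from the toric variety. In all these statements the ambient space is non-singular as far as the coefficients can tell. We are thus led to ask: \emph{In which degree does the Lefschetz property hold when the singularities are kept?}

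For a face $G$ of $P$, let $L_{j,k}(G;R)$ be the tropical Borel--Moore homology of the affine toric variety transverse to $G$. It is computed by a finite complex that only involves the normal cone of $G$, see Definition~\ref{def:defect}. We set:
\[
\lambda_R(G):=\max\{\codim G-j-k\;|\;L_{j,k}(G;R)\neq0\},\qquad d_R(P):=\max_{G\leq P}\lambda_R(G),
\]
and we call $d_R(P)\geq 0$ the \emph{defect} of $P$.

\begin{thm1}[Lefschetz Theorem with Defect]
Let $P$ be an $n$-dimensional integral polytope, $K$ an integral polyhedral subdivision of $P$, and $R$ a ring.
\begin{enumerate}
\item The morphisms $\ih_{p,q}$ have the Lefschetz property in degree $n-1-d_R(P)$.
\item They do not have it in degree $n-d_R(P)$ if some face $G$ with $\lambda_R(G)=d_R(P)$ contains a vertex of $K$ in its relative interior.
\end{enumerate}
\end{thm1}

The condition in the second part can always be met after dilating $P$, which does not change the defect. Hence $n-1-d_R(P)$ is the best degree for the toric variety of $P$. The number $d_\Q(P)$ is the local cohomological defect of the complex toric variety, by the description of that invariant due to H.~Kim and S.~Venkatesh~\cite{KV2}. It vanishes on simple polytopes, for which the whole question is therefore one of torsion. Our second theorem, which takes most of the work, settles it.

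Let $V$ be a vertex of a simple polytope, and let $\rho_1,\dots,\rho_n$ be the primitive normals of the facets through $V$, in the dual lattice $N$. For a prime $\ell$ and $x\in\N^n$, consider the lattice $N(x):=N+\sum_i\Z\,\ell^{-x_i}\rho_i$. We denote by $\cM_{V,\ell}(x)$ the matroid of the vectors $\ell^{-x_i}\rho_i$ in $N(x)/\ell N(x)$. For any matroid, let $\nu$ be its rank minus the number of its connected components that are not loops.

\begin{thm2}[Defect of a Simple Polytope]
If $P$ is simple, then:
\[
d_R(P)=\max_{\ell,V,x}\;\nu\big(\cM_{V,\ell}(x)\big),
\]
where $\ell$ runs over the primes that are not invertible in $R$, and the maximum is $0$ if there is none. It is enough to consider the primes dividing $\delta(P)$ and the vectors $x$ with $x_i\leq v_\ell(\delta(P))$ for all $i$.
\end{thm2}

Let $\Sed(Q)\subset N$ be the lattice orthogonal to a face $Q$. We denote by $\delta_k(P)$ the least common multiple, over all vertices $V$, of the exponents of the groups:
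\[
N\Big/\sum_{V\in Q,\ \codim Q\leq k}\Sed(Q).
\]
Chenal's number $\delta(P)$ is $\delta_1(P)$. The necessary and sufficient hypothesis turns out to involve its divisor $\delta_2(P)$.

\begin{cor1}
Let $P$ be simple. The morphisms $\ih_{p,q}$ have the Lefschetz property in degree $n-1$ for all integral polyhedral subdivisions of all dilates of $P$ if and only if $\delta_2(P)$ is invertible in $R$.
\end{cor1}

For example, the Newton polytope of the mirror quintic has $\delta=5$ and $\delta_2=1$, so the theorem holds there with integer coefficients.

The last result concerns the original cosheaves. It also covers the skeleton $X^c$ of codimension $c$, and the open toric subvariety $U$ defined by any subfan of the normal fan. The defect $d_R(U)$ is the maximum of $\lambda_R$ over the faces that are kept. To a cell $e$ of $K$ we attach an integer $\gamma_R^c(e)\geq0$ that vanishes on unimodular simplices. For instance, $\gamma^1_\Z(e)$ is the minimal number of generators of the quotient $\Gamma(e)$ of the tangent lattice of $e$ by the primitive vectors of its edges.

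\begin{thm3}
Let $\gamma$ be the maximum of $0$ and of the numbers $\gamma_R^c(e)$ for $\dim e\leq n-q$. Then:
\[
\Hh_{p,q}(U,X^c;R)=0\ \text{ if }\ p+q\leq n-c-d_R(U),\qquad H_{p,q}(U,X^c;R)=0\ \text{ if }\ p+q\leq n-c-d_R(U)-\gamma.
\]
\end{thm3}

The heredity theorems of~\cite{BLR,Pas} correspond to the case $d_R(U)=\gamma=0$. We show by examples that the term $\gamma$ cannot be lowered for $c=1$, even in smooth polytopes. Related conditions of primitivity modulo $R$ were introduced by S.~Dentan~\cite{Den} in his study of Poincar\'e duality.

Theorems 1 and 3 rest on the filtration of the dihomologic complex used in~\cite{Che}. The local complexes are, up to reindexing, those of M.-N.~Ishida, see~\cite{KV2}. For unimodular cones they appear in this role in~\cite{Pas}. Matroids entered the homology of abelian quotient singularities with E.~Swartz~\cite{Swa}, for elementary abelian groups. M.~Hughes~\cite{Hug} then gave an algorithm, based on a sequence of matroids, for the homology modulo $\ell$ of the quotient of a sphere by a finite abelian group. We compute only the first non-zero degree, but in closed form. To this end we cut the local complex into unit cubes, each governed by one matroid, and exhibit a cube whose contribution cannot be cancelled.

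\section{Tropical Cosheaves and Local Homology}

This section fixes the definitions, following~\cite{Che}, and reduces relative tropical homology to local data.

\subsection{Tropical Homology}

\begin{nota}\leavevmode
\begin{enumerate}
\item $M$ is a lattice of rank $n\geq1$ with dual $N$, and rings are commutative, unital and non-zero;
\item $P\subset M\otimes\R$ is an $n$-dimensional polytope and $K$ is a polyhedral subdivision of $P$, both with vertices in $M$. Cells and faces are closed and non-empty, and $P$ is one of its own faces;
\item $Q(e)$ is the smallest face of $P$ that contains the cell $e$;
\item For a cell or a face $e$, we write $Te\subset M$ for its tangent lattice, $\omega_e$ for a generator of $\ext^{\dim e}Te$, and $\Z(e)\cong\Z$ for its group of orientations. For a face $Q$ we put $\Sed(Q):=TQ^\perp\subset N$.
\end{enumerate}
\end{nota}

A \emph{dihomologic cosheaf} $F$ consists of groups $F(e;e')$, indexed by the pairs of cells $e\leq e'$, and of compatible morphisms $F(e;e')\to F(f;f')$ for $e\leq f\leq f'\leq e'$. Its chain complex is:
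\[
\Omega(F):=\bigoplus_{e\leq e'}F(e;e')\otimes\Hom(\Z(e);\Z(e')),
\]
the pair $e\leq e'$ being in degree $\dim e'-\dim e$. The boundary is the sum of an operator $\partial_1$ that raises $e$ and an operator $\partial_2$ that lowers $e'$, both with the cellular incidence signs up to a sign depending on $\dim e$. The terms with first index $e$ form a complex $\Omega^e(F)$ under $\partial_2$, the \emph{column} of $e$. If a set of cells is stable under passing to larger cells, the sum of its columns is a subcomplex. This subcomplex has a filtration whose successive quotients are these columns.

\begin{defi}[Tropical Cosheaves]
For $p\geq0$ and $1\leq c\leq n$ we put:
\[
F^P_p(e;e'):=\ext^p\big(N/\Sed(Q(e'))\big),\qquad F^{X^c}_p(e;e'):=\sum_{f\leq e,\ \dim f=c}\ext^p\big(Tf^\perp/\Sed(Q(e'))\big).
\]
The second cosheaf is contained in the first, and $\Fh^{X^c}_p$ denotes its saturation there. The morphisms are the obvious inclusions and projections. We write $X$ for $X^1$.
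\end{defi}

A non-empty set $U$ of faces of $P$ is \emph{open} if it is stable under passing to larger faces, that is, if it corresponds to a subfan of the normal fan. The columns of the cells $e$ with $Q(e)\in U$ form a subcomplex $\Omega_U(F)$. It is the chain complex of the compact cells of the corresponding open subset of $P$. When $U$ contains all the faces we write $P$ instead of $U$.

\begin{defi}[Relative Homology]
The groups $H_{p,q}(P;R)$, $H_{p,q}(X;R)$ and $\Hh_{p,q}(X;R)$ are the $q^{\rm th}$ homology groups of $\Omega(F)\otimes R$ for $F=F^P_p$, $F^X_p$ and $\Fh^X_p$ respectively. The group $H_{p,q}(U,X^c;R)$ is $H_q(\Xi_p\otimes R)$, where $\Xi_p$ is the mapping cone of $\Omega_U(F^{X^c}_p)\to\Omega_U(F^P_p)$. The group $\Hh_{p,q}(U,X^c;R)$ is defined in the same way from $\Fh^{X^c}_p$. In both cases $\Xi_p^e$ denotes the mapping cone of the morphism between the columns of $e$.
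\end{defi}

By the long exact sequence, the morphisms $\ih_{p,q}$ have the Lefschetz property in degree $m$ if and only if $\Hh_{p,q}(P,X;R)$ vanishes for all $p+q\leq m$. The same holds without the hats.

\subsection{The Defect}

\begin{defi}\label{def:defect}
For a face $G$ and $j\geq0$, let:
\[
C_j(G):=\bigoplus_{Q\geq G}\ext^j\big(\Sed(G)/\Sed(Q)\big)\otimes\Z(Q),
\]
with $Q$ in degree $\dim Q-\dim G$. The boundary is given by the cellular boundary and the projections. We put $L_{j,k}(G;R):=H_k(C_j(G)\otimes R)$. The number $\lambda_R(G)$ is the largest value of $\codim G-j-k$ such that $L_{j,k}(G;R)\neq0$, or $-\infty$ if there is none. Finally $d_R(U):=\max_{G\in U}\lambda_R(G)$.
\end{defi}

The face $G=P$ has $\lambda_R=0$, so defects are non-negative. For a ray the only local homology is $L_{1,1}=R$. By the K\"unneth formula, a face of codimension $s$ with unimodular normal cone only has $L_{s,s}=R$.

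\begin{lemm}\label{lem:local}
Let $G$ be a face of $P$.
\begin{enumerate}
\item $\lambda_R(G)$ is the maximum of $\lambda_\Q(G)$ and of the $\lambda_{\F_\ell}(G)$ for the primes $\ell$ that are not invertible in $R$.
\item If $G\neq P$, then $L_{j,k}(G;R)$ vanishes unless $1\leq j\leq k$, and:
\[
L_{1,1}(G;R)\cong\Big(\Sed(G)\Big/\sum_{Q>G}\Sed(Q)\Big)\otimes R.
\]
\item We have $d_R(P)\leq\max(0,n-2)$ and $d_\Q(P)\leq\max(0,n-3)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The complex $C_j(G)$ is a direct sum of complexes $\Z$, placed in some degree $k$, and of complexes $m\colon\Z\to\Z$ with $m\geq1$, placed in some degrees $k+1$ and $k$. After tensorisation by $R$, a summand of the second kind is acyclic when $m$ is invertible. In all other cases the lowest homology of the summand is in degree $k$. This proves the first part.

If $G\neq P$, then $C_0(G)$ is the augmented chain complex of the face figure of $G$, which is acyclic. The terms of $C_j(G)$ vanish in degree $k<j$. The complex $C_1(G)$ is the quotient of the acyclic complex $\Sed(G)\otimes C_0(G)$ by $\bigoplus_{Q\geq G}\Sed(Q)\otimes\Z(Q)$, and this gives $L_{1,1}$. The third part follows, since $L_{1,1}(G;\Z)$ is finite when $\codim G\geq2$.
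\end{proof}

\subsection{The Homology of a Column}

The first lemma is a form of the Double Localisation Lemma of~\cite{Che}.

\begin{lemm}\label{lem:subd}
Let $e$ be a cell, $G=Q(e)$, and $\Phi$ a cosheaf on the faces $Q\geq G$. Subdivision of chains induces a quasi-isomorphism, natural in $\Phi$:
\[
\bigoplus_{Q\geq G}\Phi(Q)\otimes\Z(Q)\longrightarrow\bigoplus_{e'\geq e}\Phi(Q(e'))\otimes\Z(e').
\]
\end{lemm}

\begin{proof}
We filter both sides by the dimension of the face. Consider the cells $e'\geq e$ with $Q(e')=Q$. The relative interiors of their tangent cones along $e$ partition the relative interior of the tangent cone of $Q$. Their chain complex thus computes the Borel--Moore homology of an open convex set of dimension $\dim Q$. This homology is free on the fundamental class, which is the image of an orientation of $Q$. Hence the morphism is a quasi-isomorphism on the graded pieces.
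\end{proof}

\begin{defi}
For a cell $e$, let $E_*(e)$ be the quotient of the exterior algebra $\ext^*Te$ by the ideal generated by the $\omega_f$, for all $c$-dimensional faces $f$ of $e$.
\end{defi}

The group $E_i(e)$ is free for $i<c$, and it is finite for $i\geq c$. For the latter claim we check by induction on $\dim e$ that the $\omega_f$ span $\ext^cTe\otimes\Q$. This is clear if $\dim e\leq c$. Otherwise we choose a basis of $Te\otimes\Q$ whose coordinate hyperplanes are parallel to facets of $e$. Every monomial of degree $c$ lies in the exterior power of one of them, so the induction applies.

\begin{defi}
We denote by $\gamma^c_R(e)$ the least $g\geq0$ such that the order of $E_{c+g}(e)$ is invertible in $R$.
\end{defi}

If $e'$ is either $e$ or a facet of $e$, the exterior product maps $Te\otimes E_i(e')$ onto $E_{i+1}(e)$. So the order of $E_i(e)$ is invertible in $R$ for all $i\geq c+\gamma_R^c(e)$, and:
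\begin{equation}\label{eq:facet}
\gamma^c_R(e)\leq\gamma^c_R(e')+1\quad\text{for every facet $e'$ of $e$.}
\end{equation}

\begin{prop}\label{prop:column}
Let $e$ be a cell and $G=Q(e)$. Up to a shift raising degrees by $\dim G-\dim e$, the complex $\Xi^e_p$ is homotopy equivalent to:
\begin{equation}\label{eq:column}
\bigoplus_{j+a+\dim e-i=p}C_j(G)\otimes\ext^aA\otimes\mathcal{E}_i,
\end{equation}
where $A$ is a lattice of rank $\dim G-\dim e$. The complex $\mathcal{E}_i$ is a free resolution, in degrees $1$ and $0$, of $E_i(e)$ in the unsaturated case, and of $E_i(e)$ modulo torsion in the saturated case.
\end{prop}

\begin{proof}
We choose complements $Te^\perp=\Sed(G)\oplus A$ and $N=Te^\perp\oplus B$. Let $e'\geq e$ and $Q=Q(e')$. For every face $f$ of $e$ we have:
\[
Tf^\perp/\Sed(Q)=\big(\Sed(G)/\Sed(Q)\big)\oplus A\oplus(B\cap Tf^\perp).
\]
Therefore, compatibly with the morphisms of the column:
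\begin{equation}\label{eq:split}
F^P_p(e;e')=\bigoplus_{j+a+b=p}\ext^j\big(\Sed(G)/\Sed(Q)\big)\otimes\ext^aA\otimes\ext^bB.
\end{equation}
The subgroup $F^{X^c}_p(e;e')$ is obtained by replacing $\ext^bB$ with $B_b:=\sum_f\ext^b(B\cap Tf^\perp)$, the sum being over the $c$-faces of $e$. The subgroup $\Fh^{X^c}_p(e;e')$ is obtained with the saturation of $B_b$.

The lattice $B$ is dual to $Te$. Contraction with $\omega_e$ identifies $\ext^bB$ with $\ext^iTe$, where $i=\dim e-b$. In a basis of $Te$ that extends a basis of $Tf$, one sees that it maps $\ext^b(B\cap Tf^\perp)$ onto $\omega_f\wedge\ext^{i-c}Te$. Hence $\ext^bB/B_b\cong E_i(e)$. We take for $\mathcal{E}_i$ the inclusion of $B_b$, or of its saturation, in $\ext^bB$. Lemma~\ref{lem:subd} then gives a quasi-isomorphism from \eqref{eq:column} to $\Xi_p^e$. It is a homotopy equivalence since both complexes are bounded and free.
\end{proof}

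\begin{prop}\label{prop:vanish}
Let $g$ denote $\gamma_R^c(e)$ in the unsaturated case and $0$ in the saturated case. If $H_q(\Xi^e_p\otimes R)\neq0$, there is $\varepsilon\in\{0,1\}$ such that:
\[
p+q\geq n-c+1-\lambda_R(Q(e))-g+\varepsilon\qquad\text{and}\qquad\dim e\leq n-q+\varepsilon.
\]
\end{prop}

\begin{proof}
Let $(j,a,i)$ index a summand of \eqref{eq:column} that contributes. We have $i\leq c-1+g$, as otherwise $\mathcal{E}_i\otimes R$ is contractible. Since $\mathcal{E}_i$ is free and lies in degrees $0$ and $1$, there are $k$ and $\varepsilon\in\{0,1\}$ with $L_{j,k}(G;R)\neq0$ and $q=k+\varepsilon+\dim G-\dim e$. It follows that:
\[
p+q=j+k+\dim G+a-i+\varepsilon\geq n-\lambda_R(G)-(c-1+g)+\varepsilon.
\]
The second inequality comes from $k\leq n-\dim G$.
\end{proof}

\section{A Lefschetz Theorem in Arbitrary Polytopes}

In this section $c=1$, $U=P$, and $\Xi_p$ is built from the saturated cosheaves.

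\begin{theo}[Lefschetz Theorem with Defect]\label{thm:main}
The groups $\Hh_{p,q}(P,X;R)$ vanish for all $p+q<n-d_R(P)$. If some face $G$ with $\lambda_R(G)=d_R(P)$ contains a vertex of $K$ in its relative interior, then one of the groups with $p+q=n-d_R(P)$ is non-zero.
\end{theo}

\begin{proof}
Put $d=d_R(P)$. By Proposition~\ref{prop:vanish}, $H_q(\Xi^e_p\otimes R)$ vanishes for every cell $e$ when $p+q<n-d$. The same is true of any complex filtered by columns, and in particular of $\Xi_p\otimes R$.

Now let $v$ be a vertex of $K$ with $Q(v)=G$. We choose $j$ and $k$ such that $L_{j,k}(G;R)\neq0$ and $j+k=\codim G-d$. Put $p=j$ and $q=k+\dim G$, so that $p+q=n-d$. The columns of all cells other than $v$ form a subcomplex $\Xi'$ of $\Xi_p$, with quotient $\Xi_p^v$. By the first paragraph $H_{q-1}(\Xi'\otimes R)=0$. Hence $\Hh_{p,q}(P,X;R)$ maps onto $H_q(\Xi^v_p\otimes R)$. This group contains $L_{j,k}(G;R)$, as the summand $a=i=0$ of \eqref{eq:column} shows.
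\end{proof}

Every face of $(n+1)P$ has a lattice point in its relative interior. So the bound is attained by any subdivision of $(n+1)P$ that uses all the lattice points as vertices. When only vertices have a positive defect, we can say more without any condition on $K$.

\begin{prop}\label{prop:isolated}
Assume that $\lambda_R(G)\leq0$ for all faces of positive dimension, which is always the case if $n\leq3$. Then, for every $K$ and all $p+q<n$:
\[
\Hh_{p,q}(P,X;R)\cong\bigoplus_{V\text{ vertex of }P}L_{p,q}(V;R).
\]
\end{prop}

\begin{proof}
The columns of the cells other than the vertices of $P$ form a subcomplex. It has no homology for $p+q<n$ by Proposition~\ref{prop:vanish}. The quotient is the direct sum of the $\Xi^V_p$, and $\Xi_p^V$ is homotopy equivalent to $C_p(V)$. The claim about $n\leq3$ follows from Lemma~\ref{lem:local}.
\end{proof}

\begin{exam}
Over $\Q$, Lemma~\ref{lem:local} gives the classical range for all polytopes of dimension at most $3$. It fails in every higher dimension. Let $P$ be a pyramid with apex $V$ over a cube of dimension $n-1\geq3$. For $Q\geq V$, let $\Psi(Q)$ be the rational vector space with basis the facets containing $Q$. It maps onto $\Sed(Q)\otimes\Q$, bijectively unless $Q=V$, where the kernel has dimension $n-2$. The complex of $\Psi$ is a sum of augmented chain complexes of polytopes, so it is acyclic. Therefore $L_{1,2}(V;\Q)\cong\Q^{n-2}$, compare~\cite[Theorem~1.4]{KV1}. All the other faces have simplicial normal cones, which satisfy $\lambda_\Q\leq0$ by the proof of Theorem~\ref{thm:formula} below. Proposition~\ref{prop:isolated} shows that $\Hh_{1,2}(P,X;\Q)\neq0$ for every $K$.
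\end{exam}

\section{Application to Orbifold Toric Varieties}

In this section $P$ is simple and $\ell$ is a fixed prime. We begin with a lemma on cubes of vector spaces. We then study the matroids attached to a face, and prove Theorem~\ref{thm:formula} and its corollary.

\subsection{Cubes and Matroids}

We refer to~\cite{Oxl} for matroids. If $\cM$ has rank $r$ and has $\kappa$ connected components that are not loops, we put $\nu(\cM):=r-\kappa$. This number is additive under direct sums and is at most $\max(0,r-1)$. Looking at one component at a time, we get the following properties:
\begin{itemize}
\item $\nu$ does not increase under deletion or contraction;
\item $\nu$ is unchanged when a loop or a coloop is deleted;
\item $\nu$ decreases strictly when we contract an element of a component of rank at least $2$.
\end{itemize}

Let $[s]=\{1,\dots,s\}$, and let $\Phi$ be a covariant functor from the subsets of $[s]$ to vector spaces. We denote by $\Tot\Phi$ the cochain complex with $\bigoplus_{|S|=i}\Phi(S)$ in degree $i$ and the usual alternating signs. For $t\in[s]$, it is the mapping fibre of:
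\begin{equation}\label{eq:fibre}
\Tot\big(S\mapsto\Phi(S)\big)\longrightarrow\Tot\big(S\mapsto\Phi(S\cup t)\big),\qquad S\subset[s]\setminus t.
\end{equation}
In particular it is acyclic if all the morphisms $\Phi(S)\to\Phi(S\cup t)$ are bijective. The second part of the next lemma is a variant of a result of B.~Everitt and P.~Turner~\cite{ET}.

\begin{lemm}\label{lem:flats}
Let $y_1,\dots,y_s$ be vectors of a vector space, $r$ their rank, and $Y_S$ the span of $(y_i)_{i\in S}$.
\begin{enumerate}
\item For every covariant functor $\Phi$ from subspaces to vector spaces, $\Tot(S\mapsto\Phi(Y_S))$ has no cohomology in degree greater than $r$. It is acyclic if one of the $y_i$ is zero.
\item If $s\geq1$ and the matroid of the $y_i$ is connected and loopless, then $H^r\Tot(S\mapsto Y_S)\neq0$.
\end{enumerate}
\end{lemm}

\begin{proof}
For the first part we use induction on $s$, the case $s=0$ being trivial. If $y_t=0$, then \eqref{eq:fibre} is bijective. If $y_t\neq0$, its source is a complex of the same kind for the deletion of $t$, which has rank at most $r$. Its target is one for the contraction of $t$, which has rank $r-1$. The long exact sequence gives the claim.

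For the second part, we first show that for any family with $s\geq1$ the cohomology of $\Tot(S\mapsto Y_S)$ is concentrated in degree $r$. This is clear for $s=1$. Let $s\geq2$ and $t\in[s]$. If $t$ is a loop, the complex is acyclic. If $t$ is a coloop it is acyclic too, because $Y_S=Y_{S\setminus t}\oplus Y_{S\cap\{t\}}$ and each summand is constant in some direction. Otherwise the source of \eqref{eq:fibre} is the complex of the deletion, of rank $r$. The target is an extension of the complex of the contraction, of rank $r-1$, by the acyclic complex of the constant functor $Y_{\{t\}}$. We conclude by induction.

Consequently $H^r$ has dimension $(-1)^r\sum_S(-1)^{|S|}\dim Y_S$. This is the beta invariant of the matroid. By a theorem of H.~Crapo~\cite{Cra}, it is positive for every non-empty, connected and loopless matroid.
\end{proof}

\subsection{The Matroids of a Face}

Let $G$ be a face of codimension $s$, and let $\rho_1,\dots,\rho_s$ be the primitive normals of the facets that contain it. For $S\subset[s]$, let $G_S$ be the intersection of the facets indexed by $S$. We put $O:=\Z_{(\ell)}$ and $\Lambda:=\Sed(G)\otimes O$. The submodule $\Lambda_S:=\Sed(G_S)\otimes O$ is the intersection of $\Lambda$ with the rational span of $(\rho_i)_{i\in S}$. We write $\one_S\in\N^s$ for the indicator vector of $S$, and $\one$ for $\one_{[s]}$.

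\begin{defi}
For $x\in(\N\cup\{\infty\})^s$ we put:
\[
\Lambda(x):=\Lambda+\sum_{i=1}^sO\,\ell^{-x_i}\rho_i,\qquad W(x):=\Lambda(x)/\ell\Lambda(x),
\]
where $O\ell^{-\infty}=\Q$. Inclusions induce morphisms $W(x)\to W(x')$ for $x\leq x'$. If $x\in\N^s$, we denote by $y_i(x)\in W(x)$ the class of $\ell^{-x_i}\rho_i$, and by $\cM_G(x)$, or $\cM(x)$, the matroid of these vectors. Its rank is $r(x)$, and $\kappa(x)$ is the number of its components that are not loops.
\end{defi}

For a vertex $V$, the matroid $\cM_V(x)$ is the matroid $\cM_{V,\ell}(x)$ of the introduction. For a subspace $Y\subset W(x)$, let $\Lambda(x)^Y$ be $\ell^{-1}$ times the preimage of $Y$ in $\Lambda(x)$. If $Y_S$ is the span of $(y_i(x))_{i\in S}$, then:
\begin{equation}\label{eq:step}
\Lambda(x+\one_S)=\Lambda(x)^{Y_S}.
\end{equation}
The second identity below is the first axiom of the matroid flocks of G.~Bollen, J.~Draisma and R.~Pendavingh~\cite{BDP}, although here the rank is not constant.

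\begin{lemm}\label{lem:flock}
Let $x\in\N^s$.
\begin{enumerate}
\item If $x\leq x'$ in $\N^s$, then $r(x)\leq r(x')$.
\item For all $i$, we have $\cM(x)/i=\cM(x+\one_{\{i\}})\setminus i$.
\item Let $T\subset[s]$. If every $i\notin T$ is a loop or satisfies $x_i=0$, then the restriction of $\cM_G(x)$ to $T$ is $\cM_{G_T}(x|_T)$.
\item If $x_i\geq v_\ell(\delta(P))$, then $i$ is a coloop of $\cM(x)$.
\end{enumerate}
\end{lemm}

\begin{proof}
1. By \eqref{eq:step}, $r(x)$ is the dimension of $\Lambda(x+\one)/\Lambda(x)$. As $\Lambda(x)=\Lambda+\ell\Lambda(x+\one)$, it is the minimal number of generators of the finite abelian $\ell$-group $\Lambda(x+\one)/\Lambda$. This number does not decrease when the group grows.

2. The morphism $W(x)\to W(x+\one_{\{i\}})$ has kernel spanned by $y_i(x)$. It sends $y_k(x)$ to $y_k(x+\one_{\{i\}})$ for all $k\neq i$.

3. Let $\Lambda':=\Lambda_T+\sum_{i\in T}O\ell^{-x_i}\rho_i$ be the lattice attached to $G_T$ and $x|_T$. By Nakayama's Lemma, $\Lambda(x)=\Lambda+\Lambda'$. So $\Lambda(x)/\Lambda'\cong\Lambda/\Lambda_T$ is free, and $\Lambda'/\ell\Lambda'$ embeds in $W(x)$.

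4. We have $\delta(P)\Lambda\subset\sum_kO\rho_k$. The linear form that takes the value $1$ on $\ell^{-x_i}\rho_i$ and vanishes on the other $\rho_k$ is therefore $O$-valued on $\Lambda(x)$. Its reduction vanishes on all the $y_k(x)$ except $y_i(x)$.
\end{proof}

\begin{defi}[Boxes]
Let $a\in\N^s$ and $b\in(\N\cup\{\infty\})^s$ with $a\leq b$. For $S\subset[s]$, let $x^S$ be the corner of the box $[a,b]$ whose coordinates are $b_i$ for $i\in S$ and $a_i$ for $i\notin S$. We put:
\[
D_j[a,b]:=\Tot\big(S\mapsto\ext^jW(x^S)\big),\qquad D_j(x):=D_j[x,x+\one].
\]
\end{defi}

At the corners of the box $[0,\infty]$ we have $W(x^S)=(\Lambda/\Lambda_S)\otimes\F_\ell$. Hence:
\begin{equation}\label{eq:big}
L_{j,k}(G;\F_\ell)\cong H^{s-k}D_j[0,\infty].
\end{equation}
Let us cut a box at a finite height $u$ in direction $t$. We obtain two boxes $[a,b']$ and $[a',b]$, where $b'_t=a'_t=u$ and the other coordinates are unchanged. The morphism \eqref{eq:fibre} of $[a,b]$ is the composite of those of the two pieces. This yields an exact sequence:
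\begin{equation}\label{eq:cut}
H^iD_j[a,b']\rightarrow H^iD_j[a,b]\rightarrow H^iD_j[a',b]\rightarrow H^{i+1}D_j[a,b']\rightarrow\cdots
\end{equation}
A box with $a_t=b_t$ for some $t$ gives an acyclic complex. The complex of an infinite box is the filtered colimit of the complexes of the finite boxes with the same lower corner. Repeated cutting therefore shows:
\begin{equation}\label{eq:devissage}
H^iD_j[a,b]=0\quad\text{if }H^iD_j(x)=0\text{ for all }x\in\N^s\text{ with }a\leq x\text{ and }x+\one\leq b.
\end{equation}

\begin{prop}[Unit Cubes]\label{prop:unit}
If $\cM(x)$ has a loop, then $D_j(x)$ is acyclic for all $j$. Otherwise $H^iD_j(x)$ vanishes unless $i\leq r(x)$ and $j\geq\kappa(x)$, and it is non-zero for $i=r(x)$ and $j=\kappa(x)$.
\end{prop}

\begin{proof}
By \eqref{eq:step}, Lemma~\ref{lem:flats} applies to $D_j(x)$. It settles the case of a loop and gives the condition $i\leq r(x)$.

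Assume that there is no loop, and let $J_1,\dots,J_\kappa$ be the components, of ranks $r_1,\dots,r_\kappa$. We have $W(x)=W_0\oplus W_1\oplus\dots\oplus W_\kappa$, where $W_t=Y_{J_t}$ for $t\geq1$ and $W_0$ is a complement. Lifting a basis gives a decomposition $\Lambda(x)=A_0\oplus\dots\oplus A_\kappa$ with $A_t/\ell A_t=W_t$. For $Y\subset W_t$, let $A_t^Y$ be $\ell^{-1}$ times the preimage of $Y$ in $A_t$, and put $\Phi_t(Y):=A^Y_t/\ell A_t^Y$. By \eqref{eq:step} we have, functorially in $S$:
\[
W(x+\one_S)=W_0\oplus\bigoplus_{t=1}^\kappa\Phi_t(Y_{S\cap J_t}).
\]
Consequently:
\[
D_j(x)\cong\bigoplus_{j_0+\dots+j_\kappa=j}\ext^{j_0}W_0\otimes\bigotimes_{t=1}^\kappa\Tot\big(J_t\supset S\mapsto\ext^{j_t}\Phi_t(Y_S)\big).
\]
A factor with $t\geq1$ and $j_t=0$ comes from a constant functor, so it is acyclic. Thus $D_j(x)$ is acyclic for $j<\kappa$.

By the K\"unneth formula, it remains to see that $H^{r_t}\Tot(S\mapsto\Phi_t(Y_S))\neq0$ for every $t\geq1$. Multiplication by $\ell$ maps $A_t^Y$ onto the preimage of $Y$. It induces an exact sequence, natural in $Y$:
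\[
0\rightarrow W_t/Y\rightarrow\Phi_t(Y)\rightarrow Y\rightarrow0.
\]
By the first part of Lemma~\ref{lem:flats}, the complex of the left-hand term has no cohomology in degree $r_t+1$. So our group maps onto $H^{r_t}\Tot(S\mapsto Y_S)$, which is non-zero by the second part.
\end{proof}

\subsection{The Defect of a Simple Polytope}

\begin{theo}[Defect of a Simple Polytope]\label{thm:formula}
For a simple polytope, $d_R(P)$ is the maximum of $0$ and of the numbers $\nu(\cM_{V,\ell}(x))$, where $V$ is a vertex, $x\in\N^n$, and $\ell$ is a prime that is not invertible in $R$. One may require that $\ell$ divides $\delta(P)$ and that $x_i\leq v_\ell(\delta(P))$ for all $i$.
\end{theo}

\begin{proof}
We fix $\ell$, and let $\nu^*$ be the maximum of $\nu(\cM_G(x))$ over all faces $G$ and all $x$. By Lemma~\ref{lem:flock}(3), extending $x$ by zeros realises $\cM_G(x)$ as a restriction of the matroid of a vertex of $G$. Hence $\nu^*$ is also the maximum over the vertices. We show that $d_{\F_\ell}(P)=\nu^*$.

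\emph{Upper bound.} Suppose that $L_{j,k}(G;\F_\ell)\neq0$, and let $s=\codim G$. By \eqref{eq:big} and \eqref{eq:devissage}, there is an $x$ with $H^{s-k}D_j(x)\neq0$. Proposition~\ref{prop:unit} gives $s-k-j\leq r(x)-\kappa(x)\leq\nu^*$.

\emph{Lower bound.} We may assume that $\nu^*>0$. Let $G$ be a face of smallest codimension $s$ among those at which $\nu^*$ is attained. We call $x\in\N^s$ \emph{extremal} if $\nu(\cM_G(x))=\nu^*$.

We claim that the matroid of an extremal point has neither loops nor coloops. If $i$ were a loop, or a coloop with $x_i=0$, then deleting it would preserve $\nu$. By Lemma~\ref{lem:flock}(3), $\nu^*$ would be attained at the face $G_{[s]\setminus i}$, against the choice of $G$. Suppose next that $i$ is a coloop for some extremal $x$, and choose such an $x$ with $x_i$ minimal. We have just seen that $x_i>0$, so we can put $x':=x-\one_{\{i\}}$. By Lemma~\ref{lem:flock}(2), the matroid $\cM(x')/i=\cM(x)\setminus i$ is loopless and satisfies $\nu=\nu^*$. Hence $x'$ is extremal, and contracting $i$ in $\cM(x')$ does not decrease $\nu$. The component of $i$ in $\cM(x')$ thus has rank at most $1$. It is not a loop, since $x'$ is extremal. It has no other element, since the contraction is loopless. So $i$ is a coloop of $\cM(x')$, which contradicts the minimality of $x_i$. The claim is proved.

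By Lemma~\ref{lem:flock}(4), all extremal points satisfy $x_i<v_\ell(\delta(P))$ for every $i$. There are finitely many of them, and we choose one, $a$, that is maximal for the product order. Put $r=r(a)$ and $\kappa=\kappa(a)$. Proposition~\ref{prop:unit} has three consequences:
\begin{itemize}
\item[(i)] $H^rD_\kappa(a)\neq0$.
\item[(ii)] $H^{r+1}D_\kappa(x)=0$ for all $x$, because $r+1-\kappa>\nu^*$.
\item[(iii)] $D_\kappa(x)$ is acyclic for all $x\geq a$ other than $a$. Otherwise $\kappa(x)\leq\kappa$, while $r(x)\geq r$ by Lemma~\ref{lem:flock}(1), and $x$ would be extremal.
\end{itemize}
We pass from the box $[a,a+\one]$ to the box $[a,\infty]$ by raising one upper coordinate at a time. By (iii) and \eqref{eq:devissage}, each piece that we add is acyclic. So \eqref{eq:cut} gives $H^rD_\kappa[a,\infty]\cong H^rD_\kappa(a)$. Next we pass from $[0,\infty]$ to $[a,\infty]$ by raising one lower coordinate at a time. By (ii) and \eqref{eq:devissage}, each piece that we remove has no cohomology in degree $r+1$. So $H^rD_\kappa[0,\infty]$ maps onto $H^rD_\kappa[a,\infty]$. Together with (i) and \eqref{eq:big}, this shows that $L_{\kappa,s-r}(G;\F_\ell)\neq0$. Therefore $\lambda_{\F_\ell}(G)\geq r-\kappa=\nu^*$.

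\emph{Conclusion.} Extending $a$ by zeros shows that $\nu^*$ is attained at a vertex with $x_i\leq v_\ell(\delta(P))$ for all $i$. If $\ell$ does not divide $\delta(P)$, every element is a coloop by Lemma~\ref{lem:flock}(4), so $\nu^*=0$. Lemma~\ref{lem:local}(1) then gives first $d_\Q(P)=0$, and next the formula for an arbitrary ring.
\end{proof}

\begin{coro}\label{cor:criterion}
For a simple polytope $P$, the following are equivalent:
\begin{enumerate}
\item $\delta_2(P)$ is invertible in $R$;
\item $d_R(P)=0$;
\item The morphisms $\ih_{p,q}$ have the Lefschetz property in degree $n-1$ for all integral polyhedral subdivisions of all dilates of $P$.
\end{enumerate}
\end{coro}

\begin{proof}
The last two conditions are equivalent by Theorem~\ref{thm:main}. Assume that $d_R(P)=0$. Then $L_{1,1}(G;R)$ vanishes whenever $\codim G\geq3$. By Lemma~\ref{lem:local}(2), the index of $\sum_{Q>G}\Sed(Q)$ in $\Sed(G)$ is invertible in $R$ for all these faces. An induction on the codimension shows that $\delta_2(P)$ is invertible.

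Conversely, let $\ell$ be a prime that does not divide $\delta_2(P)$, $V$ a vertex, and $x\in\N^n$. We must show that $\nu(\cM_V(x))=0$. If $i$ is a loop, raising $x_i$ by one changes neither $\Lambda(x)$ nor the other vectors, so it does not decrease $\nu$. By Lemma~\ref{lem:flock}(4), finitely many such steps reduce us to the case without loops. Let $J_1,\dots,J_m$ be the classes of parallel elements.

By hypothesis $\Lambda$, and hence $\Lambda(x)$, is generated by its intersections with the subspaces $\Q\rho_i+\Q\rho_k$. If $i$ and $k$ lie in different classes, then $y_i(x)$ and $y_k(x)$ are independent. In that case the intersection of $\Lambda(x)$ with this subspace is generated by $\ell^{-x_i}\rho_i$ and $\ell^{-x_k}\rho_k$. It follows that $\Lambda(x)$ is the direct sum of its intersections with the rational spans of the families $(\rho_i)_{i\in J_t}$. So the $m$ classes span independent lines of $W(x)$, and $r(x)=\kappa(x)=m$.
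\end{proof}

\begin{exam}
Let $u_1,\dots,u_n$ be a basis of $M$, with $n\geq2$. Consider the simplex with vertices $u_1,\dots,u_n$ and $-\sum u_i$. The normal cone of each vertex is the cone over $n+1$ times a unimodular simplex placed at height one. The lattice points on the edges of that simplex generate $N$. Hence $\delta_2(P)=1$, whereas $\delta(P)=n+1$. For $n=4$ this is the polytope of the mirror quintic.
\end{exam}

\begin{exam}
Let $P$ be a polytope of the weighted projective space $\mathbb{P}(w_0,\dots,w_n)$, where any $n$ of the weights are coprime. Let $\mu$ be the number of weights whose $\ell$-adic valuation is not maximal. Then:
\[
d_{\F_\ell}(P)=\max(0,\mu-2).
\]
Indeed, at the $k^{\rm th}$ vertex, $N$ is generated by the $\rho_i$ with $i\neq k$ and by $\sum_{i\neq k}(w_i/w_k)\rho_i$. The linear relations between the $y_i(x)$ form the $\ell$-torsion of the cyclic group $\Lambda(x)/\sum_{i\neq k}O\ell^{-x_i}\rho_i$. So the matroid has at most one circuit. It consists of the indices at which $v_\ell(w_k)-v_\ell(w_i)-x_i$ is positive and maximal. A suitable $x$ makes it the set of all $i$ with $v_\ell(w_i)<v_\ell(w_k)$, and a circuit with $\mu$ elements has $\nu=\max(0,\mu-2)$.

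In particular every defect from $0$ to $n-2$ occurs. The space $\mathbb{P}(1,1,2,4)$ has defect $1$ over $\F_2$, although $\nu(\cM_V(0))=0$ at all its vertices. So the larger lattices are needed in Theorem~\ref{thm:formula}.
\end{exam}

\begin{rema}\label{rem:coarse}
The second part of Theorem~\ref{thm:main} does require a condition on $K$. Take the simplex with vertices $0,2u_1,2u_2,u_3,u_4$, its trivial subdivision, and $R=\F_2$. Its toric variety is $\mathbb{P}(1,1,1,2,2)$, of defect $1$. The only faces whose normal cones are not unimodular are the edge $G=[u_3,u_4]$ and its two endpoints. For an endpoint $V$ we have $N=\Sed(G)\oplus\Z\rho$, where $\rho$ is the fourth normal at $V$. Hence $\lambda_R(V)=\lambda_R(G)-1=0$. The groups $\ext^{p-1}(\Sed(G)/\Sed(Q))\wedge\rho$, for $Q\geq G$, form a subcomplex of $\Omega^V(F_p^P/\Fh^X_p)$ with acyclic quotient. The operator $\partial_1$ maps it isomorphically onto $\Omega^G(F_p^P/\Fh^X_p)$. So the column of $G$ cancels that of one endpoint, and the other columns have no homology for $p+q<4$. The classical range thus holds for this subdivision.
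\end{rema}

\section{Unsaturated Cosheaves, Skeleta and Open Subvarieties}

We return to an arbitrary polytope $P$, an open set of faces $U$, and $1\leq c\leq n$.

\begin{theo}\label{thm:general}
The group $\Hh_{p,q}(U,X^c;R)$ vanishes if $p+q\leq n-c-d_R(U)$. The group $H_{p,q}(U,X^c;R)$ vanishes if $p+q\leq n-c-d_R(U)-\gamma$, where $\gamma$ is the maximum of $0$ and of the $\gamma^c_R(e)$ for $\dim e\leq n-q$.
\end{theo}

\begin{proof}
If the group is non-zero, then $H_q(\Xi^e_p\otimes R)\neq0$ for some cell $e$ with $Q(e)\in U$. In the saturated case, Proposition~\ref{prop:vanish} gives $p+q>n-c-d_R(U)$. In the unsaturated case, it suffices to check that $\gamma_R^c(e)-\varepsilon\leq\gamma$. This is clear if $\dim e\leq n-q$ or if $e$ is a vertex. Otherwise $\dim e=n-q+1$ and $\varepsilon=1$, and we apply \eqref{eq:facet}.
\end{proof}

From now on $c=1$. Let $\Gamma(e)$ be the quotient of $Te$ by the primitive vectors of the edges of $e$. Then $E_i(e)=\ext^i\Gamma(e)$. So $\gamma^1_R(e)$ is the largest dimension of $\Gamma(e)\otimes\F_\ell$ over the primes that are not invertible in $R$, or $0$ if there is none.

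In~\cite{Che} the two cosheaves of $X$ are compared by means of the least common multiple $\theta(K)$ of the exponents of the groups $(\Fh^X_p/F^X_p)(e;e')$. This number is computed there for segments and triangles. We obtain it in general.

\begin{prop}
The number $\theta(K)$ is the least common multiple of the exponents of the groups $\Gamma(e)$, for all cells $e$ of $K$.
\end{prop}

\begin{proof}
By \eqref{eq:split} and the lines that follow it, $\bigoplus_p(\Fh^X_p/F^X_p)(e;e')$ is a direct sum of copies of the groups $\ext^i\Gamma(e)$ with $i\geq1$. The group $\Gamma(e)$ itself occurs, for $j=a=0$.
\end{proof}

A cell of dimension $m\geq1$ has $\gamma_R^1\leq m-1$. For a smooth polytope, Theorem~\ref{thm:general} says that $H_{1,n-m}(P,X;\Z)$ vanishes if $\gamma\leq m-2$. In the following examples $\gamma$ must therefore be $m-1$, and the non-zero group lies in degree $p+q=n-\gamma$, the first one allowed.

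\begin{prop}
For all $2\leq m\leq n-1$, there is an integral triangulation of an $n$-dimensional cube for which $H_{1,n-m}(P,X;\Z)\neq0$.
\end{prop}

\begin{proof}
Let $\ell>(m+1)^2$ be a prime, and let $P=[-\ell-1,\ell+1]^n$ in a basis $u_1,\dots,u_n$ of $M$. Let $\Sigma$ be the simplex with vertices $0$, $u_1$, and $iu_1+\ell u_i$ for $2\leq i\leq m+1$. It lies in the interior of $P$, and its relative interior contains $w=u_1+\dots+u_{m+1}$. We lift the vertices of $\Sigma$ to height $0$ and those of $P$ to height $1$, and refine the induced subdivision without adding vertices. This gives a triangulation that contains $\Sigma$. Let $K$ be its stellar subdivision at $w$. Modulo $\ell$, the vertices of $\Sigma$ are distinct points of the line $\F_\ell u_1$, and no other vertex of $K$ is on this line.

As $O=\Z_{(\ell)}$ is flat over $\Z$, it is enough to work over $O$. Since $P$ is smooth, Proposition~\ref{prop:column} shows that $\Xi_1^e\otimes O$ has homology only in degree $n-\dim e$. The spectral sequence of the filtration by $\dim e$ degenerates, as in~\cite[Theorem~1]{Che}. It identifies $H_{1,n-m}(P,X;O)$ with $H^m(K;\mathcal{H})$, where $\mathcal{H}$ is the cellular sheaf of these homology groups. On the cells that are not contained in $\partial P$ we have:
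\[
\mathcal{H}(e)=\Big(N\Big/\sum_{f\text{ edge of }e}Tf^\perp\Big)\otimes O,
\]
with the projections as restriction morphisms.

All the edges of $\Sigma$ are non-zero multiples of $u_1$ modulo $\ell$. So evaluation at $u_1$ defines a surjection from the restriction of $\mathcal{H}$ to $\partial\Sigma$ onto the constant sheaf $\F_\ell$. Let $\alpha$ be an $m$-cochain that is supported on one facet $e_0$ of $\Sigma$ and whose value there maps to $1$. Every $(m+1)$-cell of $K$ containing $e_0$ has a vertex off the line. It thus has two edges that are independent modulo $\ell$, and $\mathcal{H}$ vanishes on it. Hence $\alpha$ is a cocycle. Its image generates $H^m(\partial\Sigma;\F_\ell)\cong\F_\ell$, so it is not a coboundary.
\end{proof}

Let us end with the limits of these results. The degree $n-1-d_R(P)$ is optimal for the toric variety, but Remark~\ref{rem:coarse} shows that a coarse subdivision can do better, and we have not classified those that do. We have proved optimality only in codimension $c=1$. Finally, when $P$ is not simple, its defect is given by the finite complexes of Definition~\ref{def:defect} and not by a closed formula. Any such formula would have to involve more than the face lattice even over $\Q$, by the four-dimensional examples of~\cite{KV2}.

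\end{document}
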